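\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Name}[1]{{\scshape #1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Seins}{\mathsf{S}^1}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\title{Local Nature of \Name{Coset} Models:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA\subset\cB$ be a chiral conformal subnet whose dilatations come
from a stress-energy tensor in $\cA$. A theorem of \Name{K\"oster} says
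that these dilatations preserve the algebra of $\cB$ on a half-line, and
that the maximal \Name{Coset} model is given by the local relative
commutants $\cA(I)'\cap\cB(I)$. We give an elementary proof under the
original hypotheses. The identification of the \Name{Coset} model results
from two applications of one short lemma on commutators. Only the
\Name{Reeh-Schlieder} property and weak additivity are quoted from the
general theory.
\end{abstract}

\section{Introduction}

Local quantum physics describes a system by the algebras of observables
available in each region. Given a subsystem $\cA$ of a system $\cB$, one
would like to know what remains of $\cB$ once $\cA$ is taken out. In chiral
conformal theories this remainder is the \emph{\Name{Coset} model}. Its
best known instances are the \Name{Virasoro} models which \Name{Goddard,
Kent and Olive} obtained from pairs of current algebras \cite{GKO86}.

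There are two candidates for the observables of the remainder in an
interval $I$. One may take the elements of $\cB(I)$ which commute with the
whole subsystem, or those which commute merely with $\cA(I)$. The first
choice visibly grows with $I$, while only the second is defined by local
data. Whether the two agree is known as the \emph{isotony problem}. They do
agree if $\cA$ is strongly additive, but the theories of a stress-energy
tensor with central charge $c>1$ already lack this property \cite{BS90}.

\Name{K\"oster} solved the problem under an \emph{Additional Assumption}
which expresses the presence of a stress-energy tensor in $\cA$
\cite[theorem IV.13]{sK03}, \cite{sK04}. He first shows that the dilatations
implemented within $\cA$ preserve the algebra of $\cB$ on a half-line. A
converse of \Name{Borchers}' theorem on half-sided translations, proved by
modular theory, then controls the action of the other conformal
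transformations. A weak limit places the dilatations in the algebra of two
complementary half-lines, and the decay of matrix coefficients of
$\mathit{PSL}(2,\R)$ leads from dilatation invariance to full invariance.
Later \Name{Weiner} showed that every subnet of a diffeomorphism covariant
net carries its own part of the stress-energy tensor. He returns to the
relative commutants in \cite[section 6.3]{mW05}, with an argument which he
bases on one of \Name{K\"oster}'s lemmas. For arbitrary subnets the question
is still recorded as unsettled by \Name{Xu} \cite{fX25}.

Our proof replaces everything after the first of these steps by one
observation. If a local observable is shrunk towards an endpoint of $I$, its
commutator with a fixed $x\in\cB(I)$ tends to zero on the vacuum. So if the
length of this vector does not depend on the scale, the commutator was zero
to begin with. Applied to cut-off dilatations, this shows that
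$x\in\cA(I)'\cap\cB(I)$ commutes with the dilatations of $\cA$. Applied once
more, it shows that $x$ commutes with all of $\cA$.

Several ingredients are inherited. It is \Name{K\"oster}'s idea to reduce
the problem to the dilatations, to cut these into localised diffeomorphisms
and to shrink the pieces at the endpoints. Lemma \ref{lem:netend} is his
argument with a simpler cut. Shrinking observables to a point goes back to
\Name{Roberts} \cite{jR74}. \Name{Guido and Longo} used dilatations to pass
from local to global intertwiners in the case of finite index \cite{GL96}.
Our use of the relations (\ref{eq:scale}) is \Name{Mautner}'s trick
\cite{fM57}. What we add is lemma \ref{lem:key} and the way in which it
settles both halves of the isotony problem.

Section \ref{sec:ass} fixes the setting, section \ref{sec:netend} treats the
half-line algebra, and section \ref{sec:iso} contains the proof proper and
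the main theorem. Section \ref{sec:disc} comments on its scope.

\section{Assumptions and conventions}\label{sec:ass}

We identify $\Seins$ with $\R\cup\{\infty\}$, so that the two half-circles
become the half-lines $\R_\pm$. Intervals are open, connected, non-empty and
non-dense, and $I'$ is the interior of the complement of $I$. The group
$G=\mathit{PSL}(2,\R)$ is generated by the translations $T(r)y=y+r$ and the
special conformal transformations $S(r)y=y/(1+ry)$. The dilatations
$D(\tau)y=e^\tau y$ rescale both:
\begin{equation}\label{eq:scale}
 D(\tau)T(r)D(-\tau)=T(e^{\tau}r),\qquad
 D(\tau)S(r)D(-\tau)=S(e^{-\tau}r).
\end{equation}

A \emph{chiral net} $\cB$ consists of \Name{von Neumann} algebras $\cB(I)$
on a \Name{Hilbert} space $\cH$, which increase with $I$ and commute for
disjoint intervals. It comes with a strongly continuous, unitary
representation $U$ of $G$ of positive energy, such that $\alpha_g=\Ad U(g)$
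maps $\cB(I)$ onto $\cB(gI)$. The $U$-invariant vectors are the multiples of
a unit vector $\Omega$, which is cyclic for $\bigvee_I\cB(I)$. We abbreviate
$\delta_\tau=\alpha_{D(\tau)}$.

A \emph{subnet} is an increasing family of \Name{von Neumann} subalgebras
$\cA(I)\subset\cB(I)$ with $\alpha_g(\cA(I))=\cA(gI)$. The letter $\cA$ also
denotes the global algebra $\bigvee_I\cA(I)$. The \emph{local relative
commutants} are
\[
 \cC_I=\cA(I)'\cap\cB(I),
\]
and a \emph{\Name{Coset} model} is a subnet $\cC$ of $\cB$ with
$\cC(I)\subset\cC_I$ for all $I$.

We quote two standard consequences of the axioms \cite{FG93,FJ96}.
\begin{description}
\item[(RS)] $\Omega$ is cyclic and separating for every $\cB(I)$.
\item[(Add)] If an interval $I$ is a union of intervals $I_j$, then
 $\cB(I)=\bigvee_j\cB(I_j)$ and $\cA(I)=\bigvee_j\cA(I_j)$.
\end{description}
Additivity applies to the subnet because its restriction to
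$\overline{\cA\Omega}$ is a chiral net, and this restriction is faithful on
each $\cA(I)$ by (RS).

The theorem is a statement about the \emph{inner-implementing
representation} $U^\cA$ of the universal covering group $\tilde G$
\cite{sK02}. We use only its defining properties: it is a representation by
unitaries in $\cA$, and $\Ad U^\cA(\tilde g)$ agrees on $\cA$ with
$\alpha_g$, where $g$ is the image of $\tilde g$ in $G$. With $\tilde D$ the
one-parameter group covering $D$, we put
\[
 V(t)=U^\cA(\tilde D(t)),\qquad
 \cC_{max}(I)=U^\cA(\tilde G)'\cap\cB(I).
\]

A diffeomorphism of $\Seins$ is \emph{localised} in $I$ if it is the
identity on $I'$. It is then identified with that lift to the covering line
of $\Seins$ which is the identity over $I'$. Writing $\doteq$ for equality
up to a phase, we can state the hypothesis of \cite{sK03}.

\medskip\noindent{\bf Additional Assumption:} {\em The universal covering
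group of $\mathit{Diff}_+(\Seins)$ has a strongly continuous, projective,
unitary representation $\Upsilon$ on $\cH$ for which
\begin{enumerate}
\item[(a)] $\Upsilon(f)\in\cA(I)$ whenever $f$ is localised in $I$,
\item[(b)] $\Upsilon(\tilde D(t))\doteq V(t)$ for all $t\in\R$.
\end{enumerate}}

All diffeomorphisms used below fix $0$ and $\infty$. Each of them has
exactly one lift fixing all points over $0$ and $\infty$. This lifting is
multiplicative, and it yields the lifts occurring in (a) and (b). We may
therefore suppress the covering, choose unitaries $\Upsilon(f)$, and compute
with $\Upsilon(fh)\doteq\Upsilon(f)\Upsilon(h)$ and
$\Upsilon(D(t))\doteq V(t)$.

Finally, for a real function $\chi\in C_c^\infty(\R)$ let $D_\chi(t)$ be the
flow of the vector field $\chi(y)\,y\,\partial_y$. This \emph{cut-off
dilatation} fixes $0$ and $\infty$ and is localised in any interval
containing the support of $\chi$. It agrees with $D(t)$ at $y$ provided
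$\chi(e^sy)=1$ for $|s|\leq|t|$.

\section{Net-endomorphism property}\label{sec:netend}

We begin with the first assertion of the theorem. The solution of the
isotony problem will not depend on it.

\begin{defi}
$U^\cA$ has the {\bf net-endomorphism property} if
$V(t)\cB(\R_+)V(t)^*=\cB(\R_+)$ for all $t\in\R$.
\end{defi}

\begin{lemma}\label{lem:netend}
The Additional Assumption implies the net-endomorphism property.
\end{lemma}

\begin{pf}
Fix $t$ and $K=(\varepsilon,1/\varepsilon)$ with $0<\varepsilon<1$. Choose
$\chi$ supported in $\R_+$ and equal to $1$ on
$[e^{-|t|}\varepsilon,e^{|t|}/\varepsilon]$. Then $f=D_\chi(t)$ is localised
in $\R_+$ and agrees with $D(t)$ on $K$, so that $f^{-1}D(t)$ is localised
in $K'$. In $V(t)\doteq\Upsilon(f)\Upsilon(f^{-1}D(t))$ the first factor
thus lies in $\cB(\R_+)$ and the second commutes with $\cB(K)$. Hence
$V(t)\cB(K)V(t)^*\subset\cB(\R_+)$. By (Add) we get
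$V(t)\cB(\R_+)V(t)^*\subset\cB(\R_+)$, and replacing $t$ by $-t$ gives
equality.
\end{pf}

\section{The isotony problem}\label{sec:iso}

We prove the lemma announced in the introduction and apply it twice. Only
the second application needs the Additional Assumption. Call an interval
\emph{admissible} if its closure contains at most one of the points $0$ and
$\infty$.

\begin{lemma}\label{lem:key}
Let $x\in\cB(\R_+)$ and $a\in\cB(J)$, with $J$ admissible. If
$\norm{[\delta_\tau(a),x]\Omega}$ does not depend on $\tau\in\R$, then
$[a,x]=0$.
\end{lemma}

\begin{pf}
Suppose first that $\infty\notin\overline J$, say $J\subset(-r,r)$. Put
\[
 x_\tau=\delta_{-\tau}(x),\qquad z_\tau=x_\tau-\alpha_{T(r)}(x_\tau).
\]
The subtracted term lies in $\cB((r,\infty))$ and so commutes with $a$.
Therefore
\begin{equation}\label{eq:comm}
 \norm{[\delta_\tau(a),x]\Omega}=\norm{[a,x_\tau]\Omega}
 =\norm{[a,z_\tau]\Omega}.
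\end{equation}
By (\ref{eq:scale}),
\[
 \norm{z_\tau\Omega}=\norm{\bigl(1-U(T(e^\tau r))\bigr)x\Omega}
 \longrightarrow0\qquad(\tau\to-\infty).
\]
As $z_\tau\in\cB(\R_+)$, it follows that
$z_\tau b\Omega=bz_\tau\Omega\to0$ for all $b\in\cB(\R_-)$. The vectors
$b\Omega$ are dense and $\norm{z_\tau}\leq2\norm{x}$, so $z_\tau\to0$
strongly. The constant in (\ref{eq:comm}) is thus zero, and $\tau=0$ gives
$[a,x]\Omega=0$. Since $[a,x]\in\cB((-r,\infty))$, it vanishes by (RS).

If $0\notin\overline J$, choose $r>0$ such that $J$ misses $[-1/r,1/r]$.
Repeat the argument with $S(r)$, which maps $\R_+$ onto $(0,1/r)$, in place
of $T(r)$, and let $\tau\to+\infty$. This time $[a,x]$ belongs to the
algebra of the interval $(-1/r,0)'$.
\end{pf}

The first application holds for every subnet.

\begin{prop}\label{prop:dil}
If $x\in\cB(\R_+)$ commutes with all $V(t)$, then $x\in\cA'$.
\end{prop}

\begin{pf}
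We first check that $\xi=V(t)\Omega$ is a multiple of $\Omega$. Since
$V(t)\in\cA$, we have $\delta_\tau(V(t))=V(\tau)V(t)V(-\tau)=V(t)$, so $\xi$
is fixed by all $U(D(\tau))$. By (\ref{eq:scale}),
\[
 \norm{\bigl(1-U(T(r))\bigr)\xi}=\norm{\bigl(1-U(T(e^\tau r))\bigr)\xi}
 \longrightarrow0\qquad(\tau\to-\infty).
\]
So $\xi$ is fixed by the translations, likewise by the $U(S(r))$, and hence
by $U(G)$. This gives $\xi\in\C\Omega$.

Now let $a\in\cA(J)$ with $J$ admissible. Then
\[
 [\delta_\tau(a),x]\Omega=V(\tau)\,[a,x]\,V(-\tau)\Omega
 \doteq V(\tau)\,[a,x]\,\Omega
\]
has constant norm, and lemma \ref{lem:key} yields $[a,x]=0$. Every interval
is a union of admissible ones, so $x\in\cA'$ by (Add).
\end{pf}

The second application supplies the hypothesis of the first.

\begin{lemma}\label{lem:cut}
Under the Additional Assumption, every $x\in\cC_{\R_+}$ commutes with all
$V(t)$.
\end{lemma}

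\begin{pf}
Fix $t$, take $\chi=1$ near $0$, and put $g=D_\chi(t)$ and $h=g^{-1}D(t)$.
Then $g$ equals $D(t)$ near $0$ and the identity near $\infty$, whereas $h$
equals the identity near $0$ and $D(t)$ near $\infty$. In particular, each
is localised in an admissible interval. As
$V(t)\doteq\Upsilon(g)\Upsilon(h)$, it suffices to show that $x$ commutes
with $k=\Upsilon(f)$ for $f\in\{g,h\}$.

Near $0$ and near $\infty$ the map $f$ is a dilatation. The commutator
$c=D(\tau)fD(-\tau)f^{-1}$ is therefore the identity near both points. So it
splits as $c=c_+c_-$, with diffeomorphisms $c_\pm$ localised in $\R_\pm$.
Since $k\in\cA$,
\[
 \delta_\tau(k)=V(\tau)\,k\,V(-\tau)\doteq\Upsilon(cf)
 \doteq\Upsilon(c_+)\Upsilon(c_-)\,k .
\]
Now $x$ commutes with $\Upsilon(c_+)\in\cA(\R_+)$ by hypothesis and with
$\Upsilon(c_-)\in\cA(\R_-)$ by locality. Hence
\[
 [\delta_\tau(k),x]\Omega\doteq\Upsilon(c_+)\Upsilon(c_-)\,[k,x]\,\Omega
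\]
has constant norm, and lemma \ref{lem:key} yields $[k,x]=0$.
\end{pf}

Together these statements give \Name{K\"oster}'s theorem.

\begin{theo}\label{th:main}
Let the subnet $\cA\subset\cB$ satisfy the Additional Assumption. Then
$U^\cA$ has the net-endomorphism property, and for every interval $I$
\[
 \cC_{max}(I)=U^\cA(\tilde G)'\cap\cB(I)=\cA'\cap\cB(I)
 =\cA(I)'\cap\cB(I)=\cC_I .
\]
In particular, the $\cC_I$ increase with $I$ and form the maximal
\Name{Coset} model.
\end{theo}

\begin{pf}
The first claim is lemma \ref{lem:netend}. Both $\cC_{max}(\R_+)$ and
$\cC_{\R_+}$ contain $\cA'\cap\cB(\R_+)$. Both commute with all $V(t)$, the
former by definition and the latter by lemma \ref{lem:cut}. By proposition
\ref{prop:dil}, both are equal to $\cA'\cap\cB(\R_+)$.

Each $\alpha_g$ preserves $\cA$. It also preserves the subgroup
$U^\cA(\tilde G)$ of $\cA$, on which it acts as conjugation by
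$U^\cA(\tilde g)$. Since $G$ is transitive on intervals, the equalities
carry over to every $I$. Thus $\cC_I=\cA'\cap\cB(I)$ is a subnet, and it
contains every \Name{Coset} model by definition.
\end{pf}

\section{Discussion}\label{sec:disc}

The proof makes no use of modular theory, conditional expectations, direct
integrals or the representation theory of $\tilde G$. It needs neither the
spectrum condition for $U^\cA$ nor the continuity of $\Upsilon$, and $t$
never has to be small. Two intermediate results of \cite{sK03} are bypassed
and not reproved: the inclusion $V(t)\in\cA(\R_+)\vee\cA(\R_-)$, and the
bound on the localisation of $\Ad U^\cA(\tilde g)\,\cB(I)$ for general
$\tilde g$. Neither is part of the theorem.

We have not removed the Additional Assumption. Proposition \ref{prop:dil}
does show, for an arbitrary subnet, that $\cC_I=\cC_{max}(I)$ holds for all
$I$ exactly when the $V(t)$ commute with $\cC_{\R_+}$. In
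\cite[proposition IV.11]{sK03} this criterion was obtained under the
hypothesis of the net-endomorphism property, which turns out to be
unnecessary. For subnets without a stress-energy tensor, the only step
missing from the solution of the isotony problem is therefore a substitute
for lemma \ref{lem:cut}.

\end{document}
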